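# Dynamic Expander Routing by Random Promotion: A Short Proof

Claude

*Autonomous unpublished manuscript*

## Abstract

Haeupler and Paramonov recently showed that paths of polylogarithmic length and congestion can be maintained in an expander, under adaptive edge deletions and demand updates, in polylogarithmic amortized time. We give a short, self-contained proof. Demands are kept in levels of doubling size. When a level fills up, a random member tries a random route in the next level, and a counting argument shows that this succeeds with probability at least 1/2 in every state. The proof needs no hypercube embedding, temporal aggregation, Chernoff bound or amortization. It also gives more: the length and congestion bounds hold with certainty, and the time bound holds for each update.

## 1. Problem and result

We are given a graph $G_1$ with $n$ vertices and $m$ edges, and a set $D_1$ of vertex pairs called *demands*. After a polynomial-time setup, an adversary acts in steps. In step $t$ it deletes edges and inserts and deletes demands, producing $G_t$ and $D_t$. We must then hold, for every demand in $D_t$, a path in $G_t$ between its endpoints. The *congestion* is the largest number of these paths through one edge.

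The adversary is adaptive. It may see the whole state of the algorithm and all its past random choices. We discard isolated vertices and ignore demands $(v,v)$, which are served by empty paths.

A *lazy step* stays in place with probability $1/2$ and otherwise moves to a uniformly random neighbour. For a known integer $\ell$, a *random walk* will always mean $\ell$ lazy steps. Let $p_G(x,y)$ be the probability that a random walk in $G$ from $x$ ends at $y$. At all times the current graph $G$ and demand set $D$ satisfy:

- **(A1) Feasibility.** Each vertex $v$ is an endpoint of at most $\deg_G(v)$ demands. In particular, $|D|\le |E(G)|$.
- **(A2) Mixing.** For all $x,y$,
$$\frac{\deg_G(y)}{4|E(G)|}\le p_G(x,y)\le \frac{\deg_G(y)}{|E(G)|}.$$
- **(A3) Deletion budget.** At most $m/(128\ell)$ edges have been deleted.

"With high probability" (w.h.p.) means with probability at least $1-n^{-\gamma}$, for any chosen constant $\gamma$.

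**Theorem 1.** *Assume (A1)–(A3) with $\ell\le\mathrm{poly}(n)$. There is a randomized algorithm with the following guarantees against an adaptive adversary.*

1. *After the setup and after every step, every demand has a path of length at most $3\ell$, and the congestion is $O(\ell^2\log n)$. This holds with certainty.*
2. *Suppose the adversary makes $q=\mathrm{poly}(n)$ modifications. Then w.h.p. the setup takes polynomial time, and every step takes time $O(\ell)$ per demand deletion, $O(\ell\log^2 n)$ per demand insertion and $O(\ell^3\log^3 n)$ per edge deletion made in that step.*

### The theorem of Haeupler and Paramonov

The main theorem of [1] assumes (A1), mixing time at most $\tau=\mathrm{polylog}(n)$ throughout, and at most $m/\log^c n$ edge deletions. Here $c$ is a sufficiently large constant determined by the analysis. It concludes that w.h.p. the length and congestion are $\tilde O(1)$ and the total update time is $\tilde O(q)$.

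Theorem 1 implies this. Condition (A2) says that $p_G(x,y)$ is within a factor 2 of the stationary probability of $y$, which exceeds $1/n^2$. It therefore holds once the walk is within $L_2$ or total variation distance $1/(2n^2)$ of stationarity. Mixing time is defined in [1] by such inverse-polynomial closeness. Even under the usual weaker definition, total variation distance $1/4$, the distance after $k\tau$ steps is at most $2^{-k}$ [11, §4.5], so $\ell=O(\tau\log n)$ suffices.

Thus $\ell=\mathrm{polylog}(n)$, and any constant $c$ with $\log^c n\ge128\ell$ gives (A3). Section 4 shows that the argument also covers the particular constant $c$ chosen in [1].

### Previous work

To my knowledge, [1] contains the only previous proof. It maintains an embedding of a changing generalized hypercube in $G_t$ and runs Valiant routing inside it. Both layers are protected from the adversary by the Greedy Temporal Aggregation theorem of [2], which a further amortized analysis extends to changing sets of objects.

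Two related results have different guarantees. Haeupler and Roeyskoe [3] maintain routings deterministically with worst-case bounds while pruning vertices, with $n^{o(1)}$ overhead in congestion and time. Draganić and Nenadov [4] maintain edge-disjoint paths under demand insertions and removals in a fixed, sufficiently strong regular expander, in polynomial time per request.

### What is new and what is borrowed

The new ingredient is the *random promotion* rule and its one-trial analysis (Lemma 4). It replaces temporal aggregation and yields the two strengthenings in Theorem 1: certain congestion and per-update time. We also show that no embedding has to be maintained, because a static table that is never repaired is enough.

The other ingredients are borrowed.

- Routes made of two random walks joined by a conditioned random walk are due to Broder, Frieze and Upfal [5], following the random intermediate destinations of Valiant and Brebner [6].
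- Walking in the current graph to a precomputed route, and retrying if that route is damaged, is how [1] repairs its hypercube edges.
- Levels of geometrically changing size are classical [7, 8]. Logarithmically many groups or layers are also used in [2, 9].
- Reassigning randomly chosen items to resist an adaptive adversary appears in Scheideler's rotation rule [10].

Sections 2 and 3 contain the entire proof and use no result from these papers.

## 2. Candidate routes

For every graph $G$ and edge $e$,

$$\sum_x \deg_G(x)\,\Pr[\text{a random walk in $G$ from $x$ uses } e]\le \ell. \tag{1}$$

To see this, place mass $\deg_G(x)$ on each vertex $x$. A lazy step sends mass $1/2$ across each edge in each direction, so it leaves the masses unchanged. Over $\ell$ steps, the total mass crossing $e$ is $\ell$.

A *port* at a vertex $x$ is a pair $(x,f)$, where $f$ is an edge incident to $x$. The setup stores one walk for each ordered pair of ports.

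**Lemma 2 (table).** *In polynomial time w.h.p., we can compute, for every ordered pair $(a,b)$ of ports of $G_1$, a walk $R(a,b)$ in $G_1$ of length at most $\ell$ from the vertex of $a$ to the vertex of $b$, such that every edge lies on at most $8\ell m$ of these walks.*

*Proof.* All degrees and walks here refer to $G_1$. For a port $a$ at $x$ and a port $b$ at $y$, run random walks from $x$ until one ends at $y$, and call it $R(a,b)$. By (A2), each attempt succeeds with probability at least $1/(4m)$. Do this independently for all pairs.

Let $X_e$ be the number of stored walks that use $e$. By (A2) and (1),

$$
\begin{aligned}
\mathbb E X_e&=\sum_{x,y}\deg(x)\deg(y)\,
\frac{\Pr[\text{a walk from $x$ uses $e$ and ends at $y$}]}{p_{G_1}(x,y)}\\
&\le 4m\sum_x\deg(x)\Pr[\text{a walk from $x$ uses $e$}]\;\le\;4\ell m .
\end{aligned}
$$

Since $X_e$ is a sum of independent indicators, its variance is also at most $4\ell m$. Chebyshev's inequality gives $\Pr[X_e>8\ell m]\le 1/(4\ell m)$. So all $m$ edges meet the bound with probability at least $3/4$. Check this, and start again if it fails. ∎

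From now on the table is fixed. To draw a **candidate** $W_d$ for a demand $d=(u,v)$:

1. Run independent random walks from $u$ and from $v$ in the *current* graph.
2. At their two ends, independently choose uniformly random ports $a$ and $b$ of the current graph.
3. Concatenate the first walk, $R(a,b)$, and the reverse of the second walk, and erase loops.

The result is a $u$–$v$ path in $G_1$ of length at most $3\ell$. Only the part taken from the table can contain a deleted edge.

**Lemma 3 (candidates are spread out).** *Let the current graph $G$ and demand set $D$ satisfy (A1)–(A3).*

- *(a) For every deleted edge $e$ and every $d\in D$, we have $\Pr[e\in W_d]\le 32\ell/m$.*
- *(b) For every edge $e$ of $G$, we have $\sum_{d\in D}\Pr[e\in W_d]\le 17\ell$.*

*Proof.* Let $m'=|E(G)|$, so that $m'\ge m/2$ by (A3). The walk from $u$ selects a given port at $x$ with probability $p_G(u,x)/\deg_G(x)\le 1/m'$, and likewise for $v$. Each table entry is therefore selected with probability at most $1/m'^2$. By Lemma 2, for every edge $e$ of $G_1$,

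$$\Pr[e\in R(a,b)]\le \frac{8\ell m}{m'^2}\le\frac{16\ell}{m'}\le\frac{32\ell}{m}.$$

This proves (a). In (b), the table parts contribute at most $16\ell$, because $|D|\le m'$. By (A1), at most $\deg_G(x)$ of the random walks start at any vertex $x$, so by (1) they contribute at most $\ell$. ∎

## 3. Random promotion

Put $K=408\ell^2$ and $h=\lfloor\log_2 m\rfloor+1$. We store the demands in disjoint *levels* $B_0,\dots,B_h$. Outside calls to the procedure Insert below, we maintain the following.

> **Invariant.** For every $i$, we have $|B_i|<2^i$. Each demand in $B_i$ has a path of length at most $3\ell$ in the current graph. No edge lies on more than $K$ paths of $B_i$.

In particular, $B_0$ is empty. Call an edge *full in $B_i$* if it lies on exactly $K$ paths of $B_i$.

```
Insert(d):
    put d in B_0, without a path
    for i = 0, 1, ..., h-1:
        while |B_i| = 2^i:                         (one trial)
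            choose d' in B_i uniformly at random
            draw a fresh candidate W for d'
            if no edge of W is deleted or full in B_{i+1}:
                move d' to B_{i+1} and replace its path by W
```

**Setup.** Build the table and call Insert on each demand of $D_1$.

**Step $t$.** First apply all edge deletions of the step. Remove from the levels every deleted demand and every demand whose path lost an edge. Then call Insert on each new demand and on each removed demand that is still in $D_t$.

During these calls the current graph is $G_t$, and every level is a subset of $D_t$. So Lemma 3 applies to every trial.

**The invariant is preserved.** After the removals, all remaining paths lie in $G_t$, and no size or load has grown. In Insert, each level gains at most one demand. If this brings $|B_i|$ to $2^i$ for some $i<h$, one successful trial restores $|B_i|<2^i$. The last level never fills, since $|B_h|\le m<2^h$. Finally, the acceptance test admits only paths that lie in the current graph and keep the loads in $B_{i+1}$ at most $K$.

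It remains to bound the number of trials. The adversary may be able to block a particular demand by filling the edges around it. But fewer than $2^{i+1}$ short paths cannot block most of $2^i$ demands.

**Lemma 4 (one trial).** *Conditioned on everything that happened before it, each trial succeeds with probability at least $1/2$.*

*Proof.* Fix the state before a trial at level $i$. Then $|B_i|=2^i$ and $|B_{i+1}|<2^{i+1}$.

By (A3) and Lemma 3(a), the probability that $W$ contains a deleted edge is at most

$$\frac{m}{128\ell}\cdot\frac{32\ell}{m}=\frac14 .$$

The paths of $B_{i+1}$ have total length at most $3\ell\cdot2^{i+1}$, so at most $3\ell\cdot 2^{i+1}/K$ edges are full in $B_{i+1}$. Since $d'$ is uniform in $B_i$, Lemma 3(b) shows that $W$ contains any given one of them with probability at most $17\ell/2^i$. Hence the probability that $W$ contains a full edge is at most

$$\frac{3\ell\cdot2^{i+1}}{K}\cdot\frac{17\ell}{2^i}=\frac{102\ell^2}{K}=\frac14 .$$

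The trial therefore fails with probability at most $1/2$. ∎

**Proof of Theorem 1.** After each step, every demand lies in one of $B_1,\dots,B_h$. The invariant gives length at most $3\ell$ and congestion at most $Kh=O(\ell^2\log n)$. This proves part 1.

For part 2, we use a RAM that draws a uniform integer from a polynomial range in unit time, and we let updates name edges and demands by pointers. Using random bits and search trees instead costs only polylogarithmic factors.

Store the graph in adjacency arrays, deleting an entry by swapping it with the last one. For each edge and level, keep a counter and a doubly linked list of the paths through that edge. Each path keeps pointers to its list entries. A trial, or the removal of a path, then takes $O(\ell)$ time. The lists also identify the paths broken by an edge deletion.

A demand deletion causes no call to Insert, a demand insertion causes one, and an edge deletion causes at most $Kh$. Each call executes $h$ while-loops. Including the setup, there are thus at most $h(m+qKh)=\mathrm{poly}(n)$ while-loops.

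By Lemma 4, each while-loop needs more than $r$ trials with probability at most $2^{-r}$. By a union bound, w.h.p. all of them finish within $O(\log n)$ trials. Then every call to Insert takes $O(\ell\log^2 n)$ time, and every edge deletion takes $O(Kh\cdot\ell\log^2n)=O(\ell^3\log^3n)$ time. Together with Lemma 2, this also bounds the setup time. ∎

## 4. Remarks

These remarks are not needed for Theorem 1.

**Recourse.** With certainty, a demand insertion assigns or changes at most $h=O(\log n)$ paths, a demand deletion changes no other path, and an edge deletion changes at most $Kh^2$ paths.

**Other tables.** The table of Lemma 2 has $4m^2$ entries, which a polynomial-time setup allows. Any other table can be substituted. Suppose its entries have length at most $L$, each can be listed in $\tilde O(L)$ time, and each edge lies on at most $\kappa m$ entries, where $\kappa\ge1$. The two bounds of Lemma 3 become $4\kappa/m$ and $\ell+2\kappa$. The same proof then works with deletion budget $m/(16\kappa)$, path length $2\ell+L$, and

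$$K=\lceil 8(2\ell+L)(\ell+2\kappa)\rceil .$$

**Space and the constant $c$ of [1].** The setup in [1] numbers the edges $e_1,\dots,e_m$. It stores a path of length $\tilde O(1)$ between $e_i$ and $e_j$ whenever $|i-j|$ is a power of two, with total congestion $C=\tilde O(1)$.

These paths define an implicit table. To join a port of $e_i$ to a port of $e_j$, follow the jumps in the binary expansion of $|j-i|$, largest first, crossing the waypoint edges where necessary. For a fixed difference $j-i$, each stored path is used by at most one value of $i$, and each edge is a waypoint for $O(\log m)$ values of $i$. There are fewer than $2m$ differences and four port pairs per pair of edges, so $\kappa=O(C+\log m)$.

With this table, our algorithm uses $\tilde O(m)$ space after the setup and tolerates $\Omega(m/(C+\log m))$ deletions. The analysis in [1] charges each deletion with at least order $C+\log n$ "touched" hypercube edges, and it chooses $c$ so that the total is at most $m/\log n$. Our deletion budget is therefore asymptotically at least as large.
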